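\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cMs}{\mathcal{M}_{\cT_L}}
\newcommand{\Cn}{\cC^{2,\bot}(\cP)}
\newcommand{\vep}{\varepsilon}
\newcommand{\wth}{\widetilde{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
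\numberwithin{equation}{section}

\begin{document}

\title{\Large A short proof of the multi-scale limit for spatial\\ measure-valued reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} 60F17, 60J25, 92C45.}
\footnotetext{\emph{Keywords and phrases.} Reaction network, measure-valued process, martingale problem, multi-scale limit.}}

\vspace{-1cm}
\begin{abstract}
\noindent
Popovic and V\'eber proved that a spatial reaction network with abundant species and rare localized species converges, after rescaling, to a measure-valued process combining deterministic evolution with random jumps. We give a short proof of their theorem in full, including the linear and quadratic test functions and the Markov property of the limit. The generator of the $N$-th system is written, exactly, in a form that is jointly continuous in $1/N$ and in the state, and whose value at $1/N=0$ is the limiting generator. This removes all expansions in $1/N$ and all cut-offs on the total mass.
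\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The aim of this note is to give a simple proof of the multi-scale limit theorem of Popovic and V\'eber \cite[Theorem~2.10]{PV}. In their model, molecules move in a bounded domain and react when they are close to each other, and a reaction may involve any number of them. Some species, such as proteins, are present in numbers of order $N$. Others, such as genes, are present in a few copies attached to fixed sites. As $N\to\infty$ the former become concentrations, while the latter keep jumping at random.

Limits of this hybrid kind were established for well-mixed networks by Crudu, Debussche, Muller and Radulescu \cite{CDMR}. For models in which space is divided into compartments, see Debussche and Nguepedja Nankep \cite{DN}, and \cite{DH} for a recent law of large numbers with two scales. For individual particles in continuous space and a single abundance scale, the limit is deterministic. This was shown for populations in \cite{ChM}, and for reactions of order at most two in \cite{LLN,IMS,ILS}. We know of no proof of the theorem of \cite{PV} other than the original one.

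That proof compares the generator $L^N$ of the $N$-th system with the limiting generator $L^\infty$ at the same state. Fast and slow reactions each produce a Taylor remainder, and each produces a combinatorial error because reactants are sampled without replacement. The martingale problem is then passed to the limit in three steps, with one cut-off at small mass and another at large mass. Tightness is reduced to real-valued projections, whose quadratic variations are computed. Two general theorems of Ethier and Kurtz complete the argument.

Here we do not estimate $L^N-L^\infty$. Sampling without replacement is a polynomial operation in the state $M$ and in the weight $\vep=1/N$ of a molecule, and a difference quotient of step $\vep$ is an average of derivatives. Both make sense for every finite measure $M$ and every $\vep\in[0,1]$, and both are continuous in $(\vep,M)$. So a single exact formula defines $L^N$ for all $N\le\infty$, and on each test function it is continuous in $(N,M)$ and grows at most like the $k$-th power of the mass, where $k$ is the largest order of a reaction (Lemma~\ref{lem:key}). The hypotheses of the theorem bound the $(k+1)$-th moment of the mass. Hence the martingales converge by uniform integrability, and the same growth bound gives tightness. The argument gives no rate for the convergence of the generators, and the theorem requires none.

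The model and the theorem are due to Popovic and V\'eber. As in their paper, the overall scheme is the martingale method of Stroock and Varadhan \cite[Chapter~11]{SV}. It is well known that locally uniform convergence of generators is what this method needs; see Gradinaru and Haugomat \cite{GH} for a general theory on locally compact spaces. Applying a generator to a function and to its square to get tightness is the device behind \cite[Theorem~3.9.4]{EK}, and our argument for the Markov property is the conditioning argument of \cite[Chapter~6]{SV} and \cite[Theorem~4.4.2]{EK}. These steps are all carried out below. Apart from textbook stochastic calculus and weak convergence, the only result we quote is Aldous' tightness criterion.

Section~\ref{s:model} describes the model and states the theorem, which is proved in Section~\ref{s:proof}. Two classical facts about the particle system are checked in Appendix~\ref{s:app}.

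\section{The spatial reaction process and its multi-scale limit}\label{s:model}

\subsection{The particle system}\label{ss:model}

We mostly keep the notation of \cite{PV}, and describe the rescaled process directly. Let $E\subset\bR^d$ be a compact domain whose boundary is of class $\cC^3$ apart from finitely many convex corners, and let $n$ be its outward normal. The finite set of species is a disjoint union $\cT=\cT_{NL}\cup\cT_{L,b}\cup\cT_{L,s}$. Species in $\cT_{L,s}$ are \emph{rare} and all others are \emph{abundant}. A species $x\in\cT_L:=\cT_{L,b}\cup\cT_{L,s}$ is \emph{localized}: its molecules sit at a given site $\bar y_x\in E$.

A molecule is a point $p=(x,y)$ of $\cP:=\cT\times E$. The state of the $N$-th system is the measure that gives weight $1/N$ to each abundant molecule and weight $1$ to each rare one. It belongs to the space $\cMs$ of finite measures carried by the compact set $(\cT_{NL}\times E)\cup\{(x,\bar y_x):x\in\cT_L\}$, which we equip with the weak topology. Write $\langle M,f\rangle=\int f\,dM$ and $|M|=\langle M,1\rangle$. The space $\cMs$ is Polish and its subsets $\{|M|\le a\}$ are compact.

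\medskip
\noindent{\bf Motion.} Molecules of type $x\in\cT_{NL}$ follow independent diffusions, normally reflected at $\partial E$, with Lipschitz drift $b_x$ and Lipschitz dispersion matrix $\Sigma_x$ such that $\Sigma_x\Sigma_x^{\mathbf t}$ is uniformly elliptic. For $x\in\cT_L$ we set $b_x=0$ and $\Sigma_x=0$. Let $\Cn$ be the space of functions $f$ on $\cP$ that are of class $\cC^2$ in $y$ and satisfy $\nabla_yf\cdot n=0$ on $\partial E$. It is dense in $\cC(\cP)$ (see Appendix~\ref{s:app}). For such $f$, define the continuous functions
\[
\cA f:=b_x\cdot\nabla_yf+\tfrac12\operatorname{tr}\big(\Sigma_x\Sigma_x^{\mathbf t}\nabla_y^2f\big),
\qquad
\cQ f:=\tfrac12\big|\Sigma_x^{\mathbf t}\nabla_yf\big|^2 .
\]

\noindent{\bf Reactions.} Each element $r$ of a finite set $R$ is a reaction
\[
A^r_1+\dots+A^r_{k_r}\mapsto B^r_1+\dots+B^r_{k'_r},
\]
in which species $x$ occurs $\nu_{r,x}$ times on the left and $\nu'_{r,x}$ times on the right. Abundant molecules are listed first, and there are $k_{r,b}$ of them on the left and $k'_{r,b}$ on the right. Let $\varrho_r$ be either Lebesgue measure on $E$ or a Dirac mass. In state $M$, each ordered $k_r$-tuple of distinct molecules $(A^r_i,y_i)_{i\le k_r}$ reacts at a point of $d\bar y$ at rate
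\begin{equation}\label{eq:rate}
h^N_r\big(\bar y,\langle M,\Psi_{r,\bar y}\rangle\big)\prod_{i=1}^{k_r}\Gamma(y_i-\bar y)\;\varrho_r(d\bar y),
\end{equation}
and is then replaced by the molecules $(B^r_i,\bar y)_{i\le k'_r}$. When $k_r=0$ there is exactly one tuple, the empty one. The functions in \eqref{eq:rate} are nonnegative and jointly Borel. The factor $h^N_r$ is locally bounded, the kernel $\Gamma$ is bounded and continuous, and $\Psi_{r,\bar y}(p)$ is bounded in $(\bar y,p)$ and continuous in $p$.

\medskip
The process $M^N$ is built one reaction at a time. After the $(j-1)$-th reaction, the molecules move until the time integral of the total rate reaches an independent standard exponential variable $\cE^j$. At that time $\tau^j$, a reaction, a tuple and a point $\bar y$ are drawn in proportion to \eqref{eq:rate}.

\subsection{Scaling assumptions and the limit theorem}\label{ss:theorem}

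Let $R^{n\ell}$ be the set of reactions such that $\nu_{r,x}=\nu'_{r,x}$ for every rare species $x$, and let $R^\ell:=R\setminus R^{n\ell}$. These are the fast and the slow reactions, respectively. Set
\begin{equation}\label{eq:htilde}
\wth^N_r:=\begin{cases}N^{k_{r,b}-1}h^N_r&\text{if }r\in R^{n\ell},\\ N^{k_{r,b}}h^N_r&\text{if }r\in R^{\ell},\end{cases}
\qquad\qquad k:=1\vee\max_{r\in R}k_r ,
\end{equation}
and for a path $X$ write $m_T(X):=1+\sup_{t\le T}|X_t|$. The \underline{\bf Assumptions} are as follows.
\begin{itemize}
\item[(B0)] If a localized species $x$ is a product of $r$, then $\varrho_r=\delta_{\bar y_x}$.
\item[(B1)] For each $r$ there is a Borel function $\wth^\infty_r:E\times\bR_+\to\bR_+$, continuous in its second variable, such that
\[
\int_E\varrho_r(d\bar y)\sup_{a\ge0}\wth^\infty_r(\bar y,a)<\infty,
\qquad
\lim_{N\to\infty}\int_E\varrho_r(d\bar y)\sup_{a\ge0}\big|\wth^N_r-\wth^\infty_r\big|(\bar y,a)=0 .
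\]
\item[(B2)] For each $T>0$, $\ \sup_N\bE\big[m_T(M^N)^{k+1}\big]<\infty$.
\end{itemize}
By (B0), a process started in $\cMs$ stays there. In (B2), times are at first restricted to $t<\sup_j\tau^j$; Lemma~\ref{lem:mart} shows that this is no restriction.

Fix $f\in\Cn$. For $r\in R$, $\bar y\in E$ and $\bp=(p_i)_{i\le k_{r,b}}$ with $p_i=(x_i,y_i)\in\cP$, put
\begin{gather*}
g_r:=\prod_{i=1}^{k_{r,b}}\1_{A^r_i}(x_i)\,\Gamma(y_i-\bar y)
\prod_{x\in\cT_{L,s}}\big(M(\{x\}\times E)\big)_{\nu_{r,x}}\Gamma(\bar y_x-\bar y)^{\nu_{r,x}},\\
u_r:=\sum_{x\in\cT_{L,s}}(\nu'_{r,x}-\nu_{r,x})f(x,\bar y_x),
\qquad
v_r:=\sum_{i=1}^{k'_{r,b}}f(B^r_i,\bar y)-\sum_{i=1}^{k_{r,b}}f(p_i),
\end{gather*}
where $(a)_\nu=a(a-1)\cdots(a-\nu+1)$. These are continuous functions of $(M,\bar y,\bp)$, and $u_r=0$ for $r\in R^{n\ell}$. For $F\in\cC^1(\bR)$, write $z=\langle M,f\rangle$ and $F_f(M)=F(z)$, and define
\begin{align}
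L^\infty F_f(M):={}&F'(z)\langle M,\cA f\rangle
+\sum_{r\in R}\int_E\varrho_r(d\bar y)\,\wth^\infty_r\big(\bar y,\langle M,\Psi_{r,\bar y}\rangle\big)\nonumber\\
&\qquad\times\int M^{\otimes k_{r,b}}(d\bp)\;g_r\times
\begin{cases}v_rF'(z)&\text{if }r\in R^{n\ell},\\ F(z+u_r)-F(z)&\text{if }r\in R^\ell.\end{cases}\label{eq:Linf}
\end{align}
Here and below, the integration over $\bp$ is omitted when $k_{r,b}=0$.

\begin{definition}\label{def:MP}
A process $X$ with paths in $D_{\cMs}[0,\infty)$ solves $\mathrm{MP}(L^\infty)$ if
\begin{equation}\label{eq:Z}
Z^\infty_t(X):=F_f(X_t)-F_f(X_0)-\int_0^tL^\infty F_f(X_s)\,ds,\qquad t\ge0,
\end{equation}
is a martingale in the natural filtration of $X$, for every $f\in\Cn$ and every $F\in\cC^1(\bR)$ such that $F$ and $F'$ are bounded.
\end{definition}

\begin{theorem}[Popovic and V\'eber]\label{thm:main}
$(i)$ Assume (B0), (B1) and (B2), and let $M^N_0$ converge in distribution to $M_0$ in $\cMs$. Assume that $\mathrm{MP}(L^\infty)$ has at most one solution, in law, whose initial value is distributed as $M_0$. Then such a solution $M^\infty$ exists, and $M^N$ converges to it in distribution in $D_{\cMs}[0,\infty)$. Moreover, $Z^\infty(M^\infty)$ is a martingale whenever $f\in\Cn$ and $F\in\cC^1(\bR)$ has a derivative of at most linear growth, and in particular for $F(a)=a$ and $F(a)=a^2$.

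$(ii)$ If in addition $\mathrm{MP}(L^\infty)$ has at most one solution from each deterministic initial value in $\cMs$, then $M^\infty$ is a Markov process.
\end{theorem}

\begin{remark}
Definition~\ref{def:MP} is the martingale problem of \cite[Theorem~2.10]{PV}, where we have used (B0) to place each rare product at its site. Our exponent $k+1$ is written $k^*\vee2$ there. Popovic and V\'eber also take the reaction factors to be Lipschitz in their second variable, and $\Gamma$ to be a compactly supported probability density. We do not use these properties.
\end{remark}

\section{Proof of the limit theorem (Theorem~\ref{thm:main})}\label{s:proof}

In Section~\ref{ss:gen} we write all the generators by one formula. We identify the limit points of $(M^N)$ in Section~\ref{ss:limit}, prove tightness in Section~\ref{ss:tight} and conclude in Section~\ref{ss:end}. By (B1), after discarding finitely many values of $N$ we may assume that
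\begin{equation}\label{eq:H}
\sup_{N\le\infty}\int_E\varrho_r(d\bar y)\sup_{a\ge0}\wth^N_r(\bar y,a)<\infty\qquad\text{for all }r\in R.
\end{equation}

\subsection{One formula for all the generators}\label{ss:gen}

For any $M\in\cMs$ and $\vep\in[0,1]$, define a signed measure on $\cP^q$ by
\[
M^{q,\vep}(d\bp):=M(dp_1)\,(M-\vep\delta_{p_1})(dp_2)\cdots(M-\vep\delta_{p_1}-\dots-\vep\delta_{p_{q-1}})(dp_q).
\]
Still writing $z=\langle M,f\rangle$, set
\[
W_r(\vep,M,\bar y):=\int M^{k_{r,b},\vep}(d\bp)\;g_r\,J_r,
\qquad
J_r:=\begin{cases}v_r\int_0^1F'(z+\theta\vep v_r)\,d\theta&\text{if }r\in R^{n\ell},\\[2pt]
F(z+u_r+\vep v_r)-F(z)&\text{if }r\in R^\ell.\end{cases}
\]
For $N\in\bN\cup\{\infty\}$ and $F\in\cC^2(\bR)$, let
\begin{align}
L^NF_f(M):={}&F'(z)\langle M,\cA f\rangle+\frac1NF''(z)\langle M,\cQ f\rangle\nonumber\\
&+\sum_{r\in R}\int_E\varrho_r(d\bar y)\,\wth^N_r\big(\bar y,\langle M,\Psi_{r,\bar y}\rangle\big)\,W_r(1/N,M,\bar y),\label{eq:LN}
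\end{align}
and define $Z^N_t(X)$ by \eqref{eq:Z} with $L^N$ in place of $L^\infty$. When $N=\infty$, terms containing $F''$ are dropped throughout and $F\in\cC^1(\bR)$ is enough. In that case \eqref{eq:LN} is exactly \eqref{eq:Linf}.

For finite $N$, \eqref{eq:LN} is exactly the generator of $M^N$. The first line comes from the motion. For the second, let $M$ be a state of the $N$-th system. On tuples of abundant types, $N^qM^{q,1/N}$ counts the ordered $q$-tuples of distinct molecules, and the falling factorials in $g_r$ count the ordered choices of rare molecules. By \eqref{eq:rate}, reaction $r$ therefore occurs in $d\bar y$, with abundant sources in $d\bp$, at rate
\[
N^{k_{r,b}}h^N_r\big(\bar y,\langle M,\Psi_{r,\bar y}\rangle\big)\,g_r\;M^{k_{r,b},1/N}(d\bp)\,\varrho_r(d\bar y).
\]
By (B0), it changes $z$ by $u_r+v_r/N$. So it changes $F(z)$ by $J_r/N$ if $r\in R^{n\ell}$ and by $J_r$ if $r\in R^\ell$, with $\vep=1/N$. Multiplying rate by change and using \eqref{eq:htilde} gives the second line of \eqref{eq:LN}.

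The next lemma contains all that we need to know about these operators. Write
\[
[F]_{N,m}:=\sup_{|a|\le m}\big(|F'(a)|+N^{-1}|F''(a)|\big).
\]

\begin{lemma}\label{lem:key}
Let $f\in\Cn$.

$(a)$ There is a constant $C$, depending only on $f$ and on the model, such that for all $N\le\infty$, $F$, $M$, $T$ and all paths $X\in D_{\cMs}[0,\infty)$,
\begin{align}
|L^NF_f(M)|&\le C(1+|M|)^k\,[F]_{N,\,C(1+|M|)},\label{eq:boundL}\\
\sup_{t\le T}|Z^N_t(X)|&\le C(1+T)\,m_T(X)^k\,[F]_{N,\,Cm_T(X)}.\label{eq:boundZ}
\end{align}

$(b)$ If $N_j\to\infty$ in $\bN\cup\{\infty\}$ and $M_j\to M$ in $\cMs$, then $L^{N_j}F_f(M_j)\to L^\infty F_f(M)$. In particular, taking $N_j\equiv\infty$, the function $L^\infty F_f$ is continuous for every $F\in\cC^1(\bR)$.
\end{lemma}

\begin{proof}
$(a)$ The total variation of $M^{q,\vep}$ is at most $(|M|+q)^q$, and $|g_r|\le C(1+|M|)^{k_r-k_{r,b}}$. Since $u_r$ and $v_r$ are bounded and $|z|\le\|f\|_\infty|M|$, the mean value theorem gives $|J_r|\le C[F]_{\infty,\,C(1+|M|)}$. Hence
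\begin{equation}\label{eq:boundW}
|W_r(\vep,M,\bar y)|\le C(1+|M|)^{k_r}\,[F]_{\infty,\,C(1+|M|)}.
\end{equation}
With \eqref{eq:H} and the boundedness of $\cA f$ and $\cQ f$, this proves \eqref{eq:boundL}. Integrating in time and applying the mean value theorem to $F_f(X_t)-F_f(X_0)$ gives \eqref{eq:boundZ}.

$(b)$ Let $\varphi$ be continuous on $U\times\cP$, where $U$ is a metric space. Then $(w,M)\mapsto\int\varphi(w,p)M(dp)$ is continuous, because $w_j\to w$ implies $\varphi(w_j,\cdot)\to\varphi(w,\cdot)$ uniformly on the compact set $\cP$. Now $W_r$ is obtained from the continuous function $g_rJ_r$ of $(\vep,M,\bar y,\bp)$ by integrating out $p_{k_{r,b}},\dots,p_1$ in turn. Integrating out $p_i$ replaces a function $\varphi(\dots,p_i)$ by
\[
\int\varphi(\dots,p)\,M(dp)-\vep\sum_{l<i}\varphi(\dots,p_l),
\]
which preserves joint continuity. So $W_r$ is continuous.

The first line of \eqref{eq:LN} clearly converges along $(N_j,M_j)$. In the second line, the functions $W_r(1/N_j,M_j,\cdot)$ are uniformly bounded by \eqref{eq:boundW}, so (B1) allows us to replace $\wth^{N_j}_r$ by $\wth^\infty_r$. The integrand then converges for every $\bar y$, and it is dominated by a multiple of the $\varrho_r$-integrable function $\sup_a\wth^\infty_r(\bar y,a)$.
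\end{proof}

We also need Dynkin's formula for $M^N$. Its routine proof is in Appendix~\ref{s:app}.

\begin{lemma}\label{lem:mart}
Let $N<\infty$. Then $\tau^j\to\infty$ a.s., and $Z^N(M^N)$ is a martingale whenever $f\in\Cn$ and $F\in\cC^2(\bR)$ has a bounded second derivative.
\end{lemma}

\subsection{Identification of the limit points}\label{ss:limit}

\begin{lemma}\label{lem:limit}
Let $X$ be the limit in distribution of a subsequence of $(M^N)$ in $D_{\cMs}[0,\infty)$. Then
\begin{equation}\label{eq:moment}
\bE\big[m_T(X)^{k+1}\big]<\infty\qquad\text{for all }T\in\bN,
\end{equation}
and $Z^\infty(X)$ is a martingale whenever $f\in\Cn$ and $F\in\cC^1(\bR)$ has a derivative of at most linear growth.
\end{lemma}

\begin{proof}
By Skorokhod's representation theorem, we may assume that $M^N\to X$ a.s.\ along the subsequence. Then a.s., $\sup_Nm_T(M^N)<\infty$ for all $T$, and $M^N_s\to X_s$ at every continuity point $s$ of $X$, including $s=0$. By right continuity $m_T(X)\le\liminf_Nm_{T+1}(M^N)$, so Fatou's lemma and (B2) give \eqref{eq:moment}.

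Suppose first that $F\in\cC^2(\bR)$, with $F'$ and $F''$ bounded. Let $I$ be the set of times at which $X$ is a.s.\ continuous; its complement is countable. For $t\in I$, Lemma~\ref{lem:key} and bounded convergence in the time integral give $Z^N_t(M^N)\to Z^\infty_t(X)$ a.s. By \eqref{eq:boundZ} and (B2), these variables are bounded in $\mathbb L^{1+1/k}$, so they also converge in $\mathbb L^1$. Thus for $s_1,\dots,s_l\le s\le t$ in $I$ and $\beta$ bounded and continuous, Lemma~\ref{lem:mart} yields in the limit
\[
\bE\Big[\beta(X_{s_1},\dots,X_{s_l})\big(Z^\infty_t(X)-Z^\infty_s(X)\big)\Big]=0 .
\]
This extends to all times by right continuity and dominated convergence, so $Z^\infty(X)$ is a martingale.

For general $F$, choose functions $F_j$ with $F_j'\in\cC^\infty_c(\bR)$, such that $F_j'\to F'$ locally uniformly and $|F'_j(a)|\le c(1+|a|)$ for a constant $c$ independent of $j$. Apply \eqref{eq:boundZ} with $N=\infty$ to $F-F_j$. It shows that the martingales associated with $F_j$ converge to $Z^\infty(X)$ pathwise on $[0,T]$, with differences bounded by a multiple of $m_T(X)^{k+1}$. By \eqref{eq:moment} they converge in $\mathbb L^1$, and $Z^\infty(X)$ is a martingale.
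\end{proof}

\subsection{Tightness}\label{ss:tight}

We use Aldous' criterion \cite{Al} in the following form (see \cite[Theorem~16.11]{Ka} and \cite[Corollary~3.7.4]{EK}). \emph{Let $X^N$ be c\`adl\`ag processes in a complete separable metric space $(S,\bd)$ such that $(X^N_t)_N$ is tight for each $t$. Suppose that $\bd(X^N_{\tau_N},X^N_{\tau_N+\delta_N})\to0$ in probability whenever the $\tau_N$ are uniformly bounded stopping times of the $X^N$ and the $\delta_N$ are positive constants tending to $0$. Then $(X^N)$ is tight in $D_S[0,\infty)$.}

Choose $f_1=1,f_2,f_3,\dots$ in $\Cn$, dense in $\cC(\cP)$, and set
\[
\bd(M,M'):=\sum_{i\ge1}2^{-i}\big(1\wedge|\langle M-M',f_i\rangle|\big).
\]
This metric induces the weak topology on $\cMs$. It is complete, since a Cauchy sequence has bounded mass and so lies in a compact set. Each sequence $(M^N_t)_N$ is tight by (B2).

Fix $f\in\Cn$ and put $Y_t=\langle M^N_t,f\rangle$, $F^{(1)}(a)=a$ and $F^{(2)}(a)=a^2$. Let $\tau$ be a stopping time and $\delta>0$, with $\tau+\delta\le T$. By Lemma~\ref{lem:mart}, optional sampling and \eqref{eq:boundL},
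\begin{align*}
\bE\big[(Y_{\tau+\delta}-Y_\tau)^2\big]
&=\bE\big[Y_{\tau+\delta}^2-Y_\tau^2\big]-2\,\bE\big[Y_\tau(Y_{\tau+\delta}-Y_\tau)\big]\\
&=\bE\int_\tau^{\tau+\delta}\Big(L^NF^{(2)}_f(M^N_s)-2Y_\tau\,L^NF^{(1)}_f(M^N_s)\Big)ds
\ \le\ C_f\,\delta\;\bE\big[m_T(M^N)^{k+1}\big].
\end{align*}
The second equality is justified because, by \eqref{eq:boundZ}, the product of $Y_\tau$ with the martingale associated with $F^{(1)}$ is bounded on $[0,T]$ by a multiple of $m_T(M^N)^{k+1}$. By (B2), the right-hand side is $O(\delta)$ uniformly in $N$ and $\tau$. So each term of the series $\bd(M^N_{\tau_N},M^N_{\tau_N+\delta_N})$ tends to $0$ in probability, hence so does its sum, and $(M^N)$ is tight.

\subsection{End of the proof of Theorem~\ref{thm:main}}\label{ss:end}

$(i)$ By tightness, every subsequence of $(M^N)$ has a further subsequence that converges in distribution. The limit solves $\mathrm{MP}(L^\infty)$ by Lemma~\ref{lem:limit}, and its initial value is distributed as $M_0$. So a solution $M^\infty$ exists, and by uniqueness the whole sequence converges to it. The statement on unbounded $F$ is part of Lemma~\ref{lem:limit}.

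\smallskip
$(ii)$ We first reduce the martingale problem to countably many conditions. For each pair $(F,f)$ of Definition~\ref{def:MP}, Lemma~\ref{lem:key} shows that
\[
M\mapsto(1+|M|)^{-k-1}\big(F_f(M),L^\infty F_f(M)\big)
\]
is continuous and vanishes at infinity on the locally compact Polish space $\cMs$. The space of all such maps is separable for the uniform norm, so a countable family of pairs $(F,f)$ approximates all the others in this sense. By $\mathbb L^1$ convergence and right continuity, a law on $D_{\cMs}[0,\infty)$ that satisfies \eqref{eq:moment} therefore solves $\mathrm{MP}(L^\infty)$ as soon as
\begin{equation}\label{eq:countable}
\bE\big[\big(Z^\infty_{t'}(X)-Z^\infty_t(X)\big)\1_B(X)\big]=0
\end{equation}
for $(F,f)$ in this family, rational $t<t'$, and $B$ in a countable algebra generating $\sigma(X_u,\,u\le t)$.

Let $(\cF_t)$ be the natural filtration of $M^\infty$, fix $s\ge0$, and let $X=(M^\infty_{s+t})_{t\ge0}$. Let $\cG$ be either $\cF_s$ or $\sigma(M^\infty_s)$. The variable $\1_B(X)$ is $\cF_{s+t}$-measurable, $\cG\subset\cF_{s+t}$, and
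\[
Z^\infty_{t'}(X)-Z^\infty_t(X)=Z^\infty_{s+t'}(M^\infty)-Z^\infty_{s+t}(M^\infty).
\]
Hence each identity \eqref{eq:countable} holds a.s.\ conditionally on $\cG$, and so does \eqref{eq:moment}, by Lemma~\ref{lem:limit}. As these conditions are countably many, the regular conditional law of $X$ given $\cG$ is a.s.\ a solution of $\mathrm{MP}(L^\infty)$ started at $M^\infty_s$. There is at most one such solution, so the two choices of $\cG$ give a.s.\ the same conditional law. This is the Markov property. \qed

\appendix
\section{Two classical facts about the particle system}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
By \eqref{eq:H}, the total reaction rate in state $M$ is at most $C_N(1+|M|)^k$. On the event $\{\sup_j\tau^j\le T\}$ we thus have $\sum_j\cE^j\le C_NT\,m_T(M^N)^k$, which is a.s.\ finite by (B2). Since $\sum_j\cE^j=\infty$ a.s., this event is null.

Between reactions, apply It\^o's formula to $f$ along each diffusing molecule. There is no boundary term, because $\nabla_yf\cdot n=0$ (at a corner, the directions of reflection are combinations of limits of normals, to which $\nabla_yf$ is orthogonal by continuity). These molecules have weight $1/N$ and are driven by independent Brownian motions. So between reactions $\langle M^N_t,f\rangle$ has drift $\langle M^N_t,\cA f\rangle\,dt$ and bracket $\frac2N\langle M^N_t,\cQ f\rangle\,dt$, and It\^o's formula for $F$ gives the first line of \eqref{eq:LN}. By construction, the point process of reactions has intensity \eqref{eq:rate} evaluated at $M^N_{t-}$. By the computation following \eqref{eq:LN}, the sum of the jumps of $F_f(M^N)$ is therefore compensated by the time integral of the second line of \eqref{eq:LN}. Hence $Z^N(M^N)$ is a local martingale. By \eqref{eq:boundZ}, it is bounded on $[0,T]$ by a multiple of the integrable variable $m_T(M^N)^{k+1}$. It is thus a martingale, and it remains one in the natural filtration of $M^N$, to which it is adapted.
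\end{proof}

\begin{proof}[Proof that $\Cn$ is dense in $\cC(\cP)$]
This is standard; compare \cite[Remark~1.1]{ChM}. It suffices to approximate uniformly on $E$ a function $\phi\in\cC^\infty_c(\bR^d)$ that is constant near each corner, since such functions are dense in $\cC(E)$. Let $d_\partial(y)$ be the distance from $y\in E$ to $\partial E$, and let $\pi(y)$ be a nearest boundary point. Let $\chi:\bR_+\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and put
\[
\phi_\delta:=\phi+\chi(d_\partial/\delta)\,(\phi\circ\pi-\phi).
\]
For all small $\delta$, $\phi_\delta$ is constant on a fixed neighbourhood of each corner. Away from the corners $\partial E$ is of class $\cC^3$, so $d_\partial$ and $\pi$ are of class $\cC^2$ in a collar of $\partial E$, and $\phi_\delta=\phi\circ\pi$ is constant along normals close to $\partial E$. Thus for small $\delta$, $\phi_\delta$ is of class $\cC^2$ with zero normal derivative, and $|\phi_\delta-\phi|\le\delta\|\nabla\phi\|_\infty$.
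\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D.~Aldous. Stopping times and tightness. \emph{Ann. Probab.} 6 (1978), 335--340.

\bibitem{ChM} N.~Champagnat and S.~M\'el\'eard. Invasion and adaptive evolution for individual-based spatially structured populations. \emph{J. Math. Biol.} 55 (2007), 147--188.

\bibitem{CDMR} A.~Crudu, A.~Debussche, A.~Muller and O.~Radulescu. Convergence of stochastic gene networks to hybrid piecewise deterministic processes. \emph{Ann. Appl. Probab.} 22 (2012), 1822--1859.

\bibitem{DH} A.~Debussche and B.~Huguet. Law of large numbers for stochastic multiscale spatial gene networks. arXiv:2603.29446, 2026.

\bibitem{DN} A.~Debussche and M.~J.~Nguepedja Nankep. A piecewise deterministic limit for a multiscale stochastic spatial gene network. arXiv:2007.04819, 2020.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

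\bibitem{GH} M.~Gradinaru and T.~Haugomat. Locally Feller processes and martingale local problems. arXiv:1706.04880, 2017.

\bibitem{ILS} S.~A.~Isaacson, Q.~Liu and K.~Spiliopoulos. Mean field limits for stochastic, underdamped reactive Langevin dynamics models. arXiv:2606.03079, 2026.

\bibitem{IMS} S.~A.~Isaacson, J.~Ma and K.~Spiliopoulos. Mean field limits of particle-based stochastic reaction-diffusion models. \emph{SIAM J. Math. Anal.} 54 (2022), 453--511.

\bibitem{Ka} O.~Kallenberg. \emph{Foundations of Modern Probability}, second edition. Springer, 2002.

\bibitem{LLN} T.~S.~Lim, Y.~Lu and J.~H.~Nolen. Quantitative propagation of chaos in a bimolecular chemical reaction-diffusion model. \emph{SIAM J. Math. Anal.} 52 (2020), 2098--2133.

\bibitem{PV} L.~Popovic and A.~V\'eber. A spatial measure-valued model for chemical reaction networks in heterogeneous systems. \emph{Ann. Appl. Probab.} 33 (2023), 3706--3754. Statement numbers refer to arXiv:2008.12373.

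\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\end{thebibliography}

\end{document}
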